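\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Pa}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathbb H}
\newcommand{\un}{\mathbf 1}
\newcommand{\act}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Cen}{Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\URep}{URep}

\begin{document}

\title[Doubles of infinite dimensional quantum groupoids]
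{Modularity of the Drinfeld Double for Infinite Dimensional Quantum Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unitary representations of the Drinfeld double of a connected
locally compact quantum groupoid with discrete base form a factorizable braided
category with a ribbon twist. The result covers all locally compact quantum
groups and finite index subfactors of arbitrary depth. It fails for a continuous
base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nikshych, Turaev and Vainerman proved that $\URep(D(H))$ is a unitary modular
category for every connected finite dimensional $C^*$-quantum groupoid $H$
(\cite{NTV}, 9.8). M\"uger \cite{M} extended modularity to centers of spherical
fusion categories of non-zero dimension. The conditions on the dimension and on
semisimplicity were later removed from the non-degeneracy part of this theorem
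\cite{ENO}, \cite{BrV}, \cite{Sh}. All these results concern finite categories.

Unitary doubles also exist without finiteness. The double of a rigid
$C^*$-tensor category has been described by half-braidings \cite{NY}, by the
tube algebra \cite{GJ}, \cite{PSV}, and by bimodules \cite{Ha}. The central
unitary which plays the role of its twist appears in (\cite{KRVV}, 7.1). For
locally compact quantum groups see \cite{BaV}, \cite{DR}. To our knowledge, the
modularity theorem has not been extended to these settings, and the purpose of
this paper is to do so.

We treat two kinds of tensor categories $\T$:
\begin{enumerate}
\item[(A)] the unitary representations of a connected measured quantum groupoid
\cite{L}, \cite{E} with base $\ell^\infty(I)$;
\item[(B)] the category $\Hilb(\C)$ of orthogonal direct sums of objects of a
rigid $C^*$-tensor category $\C$ with simple unit.
\end{enumerate}
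No compactness, regularity, amenability or type I condition is imposed. For
$|I|=1$, case (A) is that of an arbitrary locally compact quantum group. Case (B)
contains the quantum groupoids of \cite{NTV} and the bimodule category of every
finite index II$_1$-subfactor. The representation category of the double is the
unitary center $\Z=\Cen(\T)$.

In general $\Z$ has a continuum of non-dualizable simple objects, so there is no
$S$-matrix. For a ribbon fusion category, invertibility of the $S$-matrix is
equivalent to the absence of non-trivial transparent objects, and also to
{\em factorizability}: the canonical functor $\Z^{\rev}\boxtimes\Z\to\Cen(\Z)$ is
an equivalence (\cite{DGNO}, 3.7). Both conditions make sense in infinite rank,
where factorizability is the stronger one. (For instance, $\mathbb Z$-graded
Hilbert spaces with the braiding $q^{mn}$, where $|q|=1$ and $q$ has infinite
order, satisfy only the first.)

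Our main result (Theorem~\ref{main}) is the following: {\em in both cases $\Z$ has
a unitary twist compatible with conjugation, is factorizable, and has no
transparent objects except the multiples of the unit.} In the finite case this
is the theorem of \cite{NTV}. The Appendix shows that the last restriction,
discreteness of the base, cannot be dropped. We do not claim numerical
invariants of closed $3$-manifolds in infinite rank.

The key step is Proposition~\ref{key}, which replaces the dimension counts
available in the finite case. The passage from it to factorizability follows
Schauenburg's proof of the Morita invariance of the center \cite{Sc}. The object
$S$ below goes back to \cite{LR}, and in case (B) the objects $L(m)$ are the
regular half-braidings of \cite{NY}. The use of absorbing objects to compute a
double commutant is inspired by \cite{HP}. For finite dimensional Hopf algebras
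the factorization originates in \cite{RS}.

\section{Quantum groupoids with discrete base}

To avoid set-theoretic questions we take Hilbert spaces separable and index sets
countable. Functors are $*$-functors, structure isomorphisms are unitary, and
natural transformations are bounded. Tensor products of objects are written by
juxtaposition. A {\em multiple} of an object is an orthogonal sum of copies of it.

A {\em partition} is a family $p=(p_i)_{i\in I}$ of projections with sum $1$. For
commuting partitions we set $[p=q]=\sum_i p_iq_i$. We omit identity factors in
tensor products of operators.

\begin{definition}
A {\em quantum groupoid over $I$} is a measured quantum groupoid with base
$\ell^\infty(I)$. It consists of a von Neumann algebra $M$, commuting partitions
$l,r$ in $M$, and a normal injective coassociative $*$-homomorphism
$\Delta:M\to M\vt M$ with $\Delta(l_ir_j)=\sum_k l_ir_k\otimes l_kr_j$, admitting
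Haar weights as in \cite{L}, \cite{E}. It is {\em connected} if $l_ir_j\ne0$ for
all $i,j$.
\end{definition}

Here $M$ corresponds to the dual $\widehat H$ of \cite{NTV}.

\begin{definition}
A {\em representation} $(K,a,b,U)$ consists of a Hilbert space $K$, commuting
partitions $a,b$ on $K$, and $U\in B(K)\vt M$ such that
\begin{gather}
UU^*=[a=l],\qquad U^*U=[b=r],\qquad Ua_i=r_iU,\qquad b_iU=Ul_i,\label{graded}\\
(\id\otimes\Delta)(U)=U_{12}U_{13}.\label{corep}
\end{gather}
Morphisms are bounded operators intertwining $a$, $b$ and $U$.
\end{definition}

The {\em first leg} of $U$ is the von Neumann algebra generated by the slices
$(\id\otimes\omega)(U)$. It contains $a$ and $b$, and its commutant is
$\End(K,U)$. Two representations $U,U'$ on the same space {\em commute} if their
first legs do. In that case (\ref{graded}) gives
$$
(UU')^*UU'=[b=a'][b'=r],\qquad UU'(UU')^*=[b=a'][a=l],
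$$
and $UU'$ is a representation on $[b=a']K$ with partitions $a,b'$. Applied on a
tensor product of two spaces, this defines the tensor product in the category
$\T$ of representations. The unit $\un$ is $\ell^2(I)$ with
$U=\sum e_{ij}\otimes l_ir_j$. Connectedness means that $\un$ is simple, as in
\cite{NTV}, and we assume it from now on.

\begin{lemma}\label{nonzero}
In a non-zero representation all $a_i$ and all $b_i$ are non-zero.
\end{lemma}
\begin{proof}
Choose $j$ with $b_j\neq0$. Then $b_j\otimes l_ir_j$ is a non-zero subprojection of
$U^*U$, so $0\ne U(b_j\otimes l_ir_j)=b_iU(b_j\otimes r_j)$. The proof for $a_i$ is
symmetric.
\end{proof}

We use the Haar weights only through the following standard facts. See \cite{KV}
for $|I|=1$, \cite{L} and (\cite{E}, Chapter 3) in general, and \cite{BC} for the
formulation by partial isometries. Let $M$ act on its standard space $\h$.
\begin{enumerate}
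\item[(Q1)] There are commuting representations $\rho=(\h,r,b^\rho,V)$ and
$\lambda=(\h,a^\lambda,l,W)$, the right and left regular ones, with
$$
V(x\otimes1)=\Delta(x)V,\qquad (x\otimes1)W=W\Delta^{op}(x)\qquad(x\in M).
$$
The slices $(\omega\otimes\id)(V)$ are $\sigma$-weakly dense in $M$.
\item[(Q2)] If $\widehat M$ is the first leg of $W$, then $\widehat M'$ is that of
$V$, and $M\cap\widehat M=\{l_i\}''$, $M\cap\widehat M'=\{r_i\}''$.
\item[(Q3)] The modular conjugations $J,\widehat J$ satisfy $JMJ=M'$. The map
$x\mapsto\widehat Jx\widehat J$ preserves $M$, exchanges $l$ with $r$, and reverses
$\Delta$. Conjugation by $J\otimes\widehat J$ sends $V$ to $V^*$ and $W$ to $W^*$.
The unitary $u=J\widehat J$ interchanges $\rho$ and $\lambda$.
\end{enumerate}
Our $W$ is the flip of the usual left multiplicative unitary. Conjugating (Q2)
by $u$ gives
\begin{equation}\label{commutants}
M'\cap\widehat M'=\{b^\rho_i\}'',\qquad M'\cap\widehat M=\{a^\lambda_i\}''.
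\end{equation}
Let $U_{K\h}$ denote $U$ acting on $K\otimes\h$, and label a further copy of $M$
by $0$. From (Q1) and (\ref{corep}) we get
\begin{equation}\label{absorb}
U_{K\h}\,(U_{K0}V_{\h0})=V_{\h0}\,U_{K\h},\qquad
U_{K\h}\,W_{\h0}=(W_{\h0}U_{K0})\,U_{K\h}.
\end{equation}
The {\em conjugate} of $y=(K,U)$ is the representation
$\bar U=(j\otimes\widehat J)U^*(j\otimes\widehat J)^{-1}$, where $j:K\to\bar K$ is
the canonical antiunitary. Conjugation is an antilinear involutive functor
reversing tensor products. In case (B) such a functor is given by the standard
duality of $\C$.

\section{The Drinfeld double and the category of pairs}

An object of $\Z=\Cen(\T)$ is an object $Z\in\T$ with a {\em half-braiding}, that
is, natural unitaries $e_Z(y):Zy\to yZ$ such that
$e_Z(yy')=(1\otimes e_Z(y'))(e_Z(y)\otimes1)$. The braiding is $c_{Y,Z}=e_Y(Z)$.
Centers of other categories are defined in the same way, and ``rev'' denotes the
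reversed braiding.

\begin{definition}
In case (A), a {\em pair} $Q=(K;U,U')$ consists of two commuting representations on
one Hilbert space. Pairs form a tensor category $\Pa$, which acts on $\T$:
$$
Q\tilde Q=(U\tilde U,\ \tilde U'U'),\qquad Q\act m=U\,U_m\,U'.
$$
In case (B) we put $\Pa=\Hilb(\C\boxtimes\C^{mp})$, where $\C^{mp}$ has the opposite
tensor product, and $(x\boxtimes y)\act m=xmy$.
\end{definition}

Let us describe the underlying spaces in case (A). A pair has a {\em left}
$I^2$-grading $(a,b')$ and a {\em right} $I^2$-grading $(b,a')$. A representation
$m$ has the left $I^2$-grading $(a^m,b^m)$. Let $E\odot E'$ be the subspace of
$E\otimes E'$ on which the right degree of $E$ equals the left degree of $E'$. Then
$Q\tilde Q$ lives on $Q\odot\tilde Q$, and $Q\act m$ lives on $Q\odot m$. Two
representations $x,y$ give a pair $x\boxtimes y$ on $K_x\otimes K_y$.

In both cases we write $x_+=x\boxtimes\un$ and $x_-=\un\boxtimes x$, and likewise for
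morphisms. We suppress the identifications
$$
(xy)_+=x_+y_+,\quad (xy)_-=y_-x_-,\quad x_+y_-=y_-x_+,\quad
x_+\act m=xm,\quad x_-\act m=mx .
$$

\begin{lemma}\label{cancel}
The functor $Q\mapsto Q\act\un$ is faithful, and so is tensoring or acting by a
non-zero object of $\T$ or $\Pa$. In case (A) let $R\ne0$ be a pair. Then
$R\odot-$ and $-\odot R$ are faithful on graded operators. A graded operator $t$
between representations or pairs is a morphism as soon as its product with $1_R$
is one.
\end{lemma}
\begin{proof}
In case (B) a product of non-zero objects of $\C$ is non-zero, which suffices. In
case (A), applying Lemma~\ref{nonzero} twice shows that every left and every
right homogeneous component of a non-zero pair is non-zero. This gives the
faithfulness assertions; for $Q\act\un=[b=a']K$, apply it to the support of a
morphism.

Now let $t:m\to m'$ be graded, and put $D=tU_m-U_{m'}t$. If $1_R\odot t$ is a
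morphism, then $U_RDU'_R=0$. By (\ref{graded}),
$\sum_{i,j}b_ia'_j\otimes r_iDl_j=0$, whence $D=0$. The same cancellation applies
to each component of a pair, on either side.
\end{proof}

For $Z\in\Z$ the objects $Z_\pm$ belong to $\Cen(\Pa)$. In case (A) their
half-braidings with $Q=(K;U,U')$ are
$$
\eps_{Z_+}(Q)=e_Z(K,U),\qquad \eps_{Z_-}(Q)=e_Z(K,U')^{-1}.
$$
These are morphisms of pairs: by naturality $e_Z(K,U)$ commutes with $\End(K,U)$,
which contains the first leg of $U'$. In case (B) we take
$\eps_{Z_+}(x\boxtimes y)=e_Z(x)\boxtimes1$ and
$\eps_{Z_-}(x\boxtimes y)=1\boxtimes e_Z(y)^{-1}$.

\begin{definition}\label{product}
We set $\Z^{\rev}\boxtimes\Z=\Cen(\Pa)^{\rev}$, and $X\boxtimes Y=X_+Y_-$ for
$X,Y\in\Z$.
\end{definition}

\begin{remark}
Thus the product of two doubles is the double of the product. For fusion
categories it is the Deligne product. In general it is the maximal tensor
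product, whose objects carry two commuting structures of an object of $\Z$.

In case (A), a half-braiding on a pair restricts on the objects $y_+$ and $y_-$ to
$e(y)$ and $e'(y)^{-1}$, where $(U,e)$ and $(U',e')$ are two such structures.
Conversely, $e(\tilde U)e'(\tilde U')^{-1}$ is a half-braiding with these
restrictions, and it is the only one by the argument of Lemma~\ref{bimodule}. In
case (B), $\Z$ is the category of representations of the tube algebra \cite{GJ},
\cite{PSV}, and the tube algebra of a product is the tensor product of the tube
algebras.
\end{remark}

\begin{proposition}\label{S}
There are a non-zero $S\in\Pa$ and natural unitaries $\sigma_y:y_+S\to y_-S$ and
$\eta_y:Sy_+\to Sy_-$, $y\in\T$, with the following properties.
\begin{enumerate}
\item[(i)] $\sigma_{yz}=\sigma_y\sigma_z$, \ $\eta_{yz}=\eta_z\eta_y$, \ and
$\sigma_y\eta_z=\eta_z\sigma_y$.
\item[(ii)] Under an identification $\bar S=S$ we have $\bar\sigma_y=\eta_{\bar y}$
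and $\bar\eta_y=\sigma_{\bar y}$.
\item[(iii)] A morphism $x_+S\to y_+S$ commuting with all $\eta_z$ equals
$f_+\otimes1_S$ for a unique morphism $f:x\to y$.
\end{enumerate}
In case (B), $S$ contains the unit object.
\end{proposition}
\begin{proof}
(A) Put $S=(\h;V,W)$ and $\sigma_y=U_{K\h}$ for $y=(K,U)$. By (\ref{graded}) and
(\ref{absorb}), $\sigma_y$ is a unitary morphism from $y_+S=(UV,W)$ to
$y_-S=(V,WU)$. Conjugating by $u$, we see that $\eta_y=uU_{K\h}^*u^*$ is a unitary
morphism from $Sy_+=(VU,W)$ to $Sy_-=(V,UW)$. Assertion (i) follows from
$U_{yz}=U_yU_z$ and $uMu^*=M'$. For (ii), identify $\bar S$ with $S$ by $J$ and use
$u\widehat J=J$.

For (iii), extend the morphism by zero to an operator
$K_x\otimes\h\to K_y\otimes\h$. It commutes with $\widehat M$ because it intertwines
the second components, and with $M'$ because it commutes with $\eta_\rho$. By (Q2)
it has the form $\sum_i f_i\otimes r_i$. It is supported on $[b=r]$, so it is the
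restriction of $f\otimes1$ for a graded $f$. By Lemma~\ref{cancel}, $f$ is a morphism.

(B) Put $S=\bigoplus_s s\boxtimes\bar s$, where $s$ runs over representatives of the
simple objects, of dimensions $d_s$. For $x,y\in\C$ let
$$
\Hom(t,xsy)\to\Hom(\bar s,y\bar tx),\qquad w\mapsto w^\flat,
$$
be Frobenius reciprocity multiplied by $(d_s/d_t)^{1/2}$. Frobenius reciprocity
preserves the trace inner products, so $w^{\flat*}w'^\flat$ and $w^*w'$ are equal
scalars. Consider
$$
\sigma_{x,y}=\sum_{s,t,w}w^*\boxtimes w^\flat:\quad
\bigoplus_s xsy\boxtimes\bar s\ \longrightarrow\ \bigoplus_t t\boxtimes y\bar tx,
$$
where $w$ runs over an orthonormal basis of $\Hom(t,xsy)$. The summands are
partial isometries. Their initial projections $ww^*\boxtimes1$ sum to $1$, and so do
their final projections $1\boxtimes w^\flat w^{\flat*}$. Hence $\sigma_{x,y}$ is
unitary. It is independent of the bases and natural in $x,y$, so it extends to
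$x,y\in\T$.

Put $\sigma_x=\sigma_{x,\un}$ and $\eta_y=\sigma_{\un,y}$. Composing orthonormal bases
through all intermediate simple objects gives an orthonormal basis, and the
factors $(d_s/d_t)^{1/2}$ multiply. This proves (i), both sides of the last
identity being $\sigma_{y,z}$. Conjugation preserves orthonormal bases and commutes
with Frobenius reciprocity, which gives (ii). Finally, a morphism $x_+S\to y_+S$ is
a family $f_s:xs\to ys$. For simple $z$, the map $\eta_z$ sends the summand $s=\un$
into the summand $t=z$ by $1_z\boxtimes v$, with $v:\un\to z\bar z$ an isometry.
Commutation with $\eta_z$ therefore forces $f_z=f_\un\otimes1_z$.
\end{proof}

\section{The ribbon structure}

For $Z\in\Z$ set $A_Z=\eps_{Z_+}(S)$, $B_Z=\eps_{Z_-}(S)^{-1}$, and
$$
\tau_Z=B_Z\,\eta_Z\,A_Z:\quad Z_+S\to SZ_+\to SZ_-\to Z_-S.
$$
Let $y\in\T$ and $e=e_Z(y)$. Naturality of the half-braidings of $Z_\pm$ with respect
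to $\eta_y$ and $\sigma_y$ gives
\begin{align}
A_Z\eta_y&=\eta_ye_+A_Z\ \text{ on }Z_+Sy_+,&
B_Ze_-\eta_y&=\eta_yB_Z\ \text{ on }Sy_+Z_-,\label{N1}\\
A_Z\sigma_y&=\sigma_yA_Ze_+\ \text{ on }Z_+y_+S,&
e_-B_Z\sigma_y&=\sigma_yB_Z\ \text{ on }y_+SZ_-.\label{N2}
\end{align}
Naturality of $\eta$ and $\sigma$ with respect to $e$ gives
\begin{equation}\label{N3}
\eta_Z\eta_ye_+=e_-\eta_y\eta_Z,\qquad \sigma_y\sigma_Ze_+=e_-\sigma_Z\sigma_y.
\end{equation}
The conjugate $\bar Z$ carries the half-braiding
$e_{\bar Z}(\bar y)=\overline{e_Z(y)}^{\,*}$.

\begin{proposition}\label{twist}
The equation $\sigma_Z=\tau_Z\circ((\theta_Z)_+\otimes1_S)$ defines a natural unitary
automorphism $\theta$ of the identity functor of $\Z$, and
$$
\theta_{YZ}=c_{Z,Y}c_{Y,Z}(\theta_Y\otimes\theta_Z),\qquad
\theta_{\bar Z}=\overline{\theta_Z}^{\,*}.
$$
\end{proposition}
\begin{proof}
By (\ref{N1})--(\ref{N3}) and Proposition~\ref{S}(i), both $\pi=\sigma_Z$ and
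$\pi=\tau_Z$ satisfy
\begin{equation}\label{pi}
\pi\eta_y=\eta_y\pi,\qquad e_-\pi\sigma_y=\sigma_y\pi e_+.
\end{equation}
By the first relation and Proposition~\ref{S}(iii), $\theta_Z$ is a well defined
unitary in $\End_\T(Z)$. By the second, it commutes with $e_Z(y)$, so it lies in
$\Z$. Naturality is clear from the definition.

Naturality of $\eps_{Z_+}$ with respect to $\eta_YA_Y:Y_+S\to SY_-$, and of
$\eps_{Y_+}$ with respect to $\tau_Z$, gives
$$
\eta_YA_YA_Z\,(c_{Z,Y})_+=A_Z\eta_YA_Y,\qquad \tau_ZA_Y\,(c_{Y,Z})_+=A_Y\tau_Z.
$$
Since $\tau_{YZ}=B_YB_Z\eta_Z\eta_YA_YA_Z$, these identities and (\ref{pi}) yield
$$
\tau_{YZ}\,(c_{Z,Y}c_{Y,Z})_+=B_Y\tau_Z\eta_YA_Y\,(c_{Y,Z})_+
=B_Y\eta_YA_Y\tau_Z=\tau_Y\tau_Z.
$$
Comparing with $\sigma_{YZ}=\sigma_Y\sigma_Z$ we obtain the first formula.

Finally, conjugate the identity
$(\theta_Z)_+\otimes1=A_Z^{-1}\eta_Z^{-1}B_Z^{-1}\sigma_Z$. We have
$\bar A_Z=A_{\bar Z}^{-1}$ and $\bar B_Z=B_{\bar Z}^{-1}$, so
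Proposition~\ref{S}(ii) gives
$$
1\otimes(\overline{\theta_Z})_+=A_{\bar Z}\sigma_{\bar Z}^{-1}B_{\bar Z}\eta_{\bar Z}
=A_{\bar Z}(\sigma_{\bar Z}^{-1}\tau_{\bar Z})A_{\bar Z}^{-1}
=1\otimes(\theta_{\bar Z}^{-1})_+ . \qedhere
$$
\end{proof}

\section{Regular pairs and descent}

This section concerns case (A) only. It supplies a substitute for the inclusion
of the unit in $S$, which need not exist there.

Let $\delta$ be the standard partition on $\ell^2(I)$. Give
$\HH_1=\h\otimes\ell^2(I)$ the left grading $(r,\delta)$ and the right grading
$(l,\delta)$. Give $\HH_2=\ell^2(I)\otimes\h$ the left grading $(\delta,l)$ and the
right grading $(\delta,r)$. Then
$$
\HH:=\HH_1\odot\HH_2=\HH_2\odot\HH_1=\h\otimes\h ,
$$
and by connectedness all bihomogeneous components of $\HH$ are non-zero.

Let $K$ be a space with commuting left and right $I^2$-gradings. To give operators
$U,U'$ on $K\otimes\h$, each satisfying (\ref{graded}) and commuting with the
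partitions of the other, is the same as to give bigraded unitaries
\begin{equation}\label{alpha}
\alpha^1_K=U:K\odot\HH_1\to\HH_1\odot K,\qquad
\alpha^2_K=U'^*:K\odot\HH_2\to\HH_2\odot K.
\end{equation}
For pairs, $\alpha^k_{Q\tilde Q}=\alpha^k_Q\alpha^k_{\tilde Q}$. The same holds for
$\alpha_Q=\alpha^1_Q\alpha^2_Q:Q\odot\HH\to\HH\odot Q$.

\begin{lemma}\label{twothree}
Let $K$ carry bigraded unitaries (\ref{alpha}), and let $R\neq0$ be a pair. If the
unitaries $\alpha^k_R\alpha^k_K$ make $R\odot K$ a pair, then $K$ is a pair.
\end{lemma}
\begin{proof}
We must check, in this order, that $\alpha^k_K$ commutes with $M'$, that
(\ref{corep}) holds for $U$ and $U'$, and that $\alpha^1_K$ and $\alpha^2_K$ commute
when they act on different copies of $\h$. Each condition has the form
$$
D_K:=(g\odot1)\mu_K-\mu'_K(1\odot g)=0 .
$$
Here $g$ is a bigraded operator on a space $E$, and $\mu_K,\mu'_K:K\odot E\to E\odot K$
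are unitaries which are multiplicative in $K$. For the first condition,
$E=\HH_k$ and $g\in M'$. For the second, $E=\HH_k\odot\HH_k$, $g=1$, and $\mu,\mu'$ are
the two sides of (\ref{corep}), or their adjoints if $k=2$. For the third,
$E=\HH$, $g=1$, and $\mu,\mu'$ are the two products.

As $D_R=0$, we have $0=D_{R\odot K}=(\mu'_R\odot1)(1_R\odot D_K)$. Thus $D_K=0$ by
Lemma~\ref{cancel}.
\end{proof}

Put $\Lambda=\rho\boxtimes\lambda$, and call a pair {\em regular} if it embeds in a
multiple of $\Lambda$.

\begin{lemma}\label{ideal}
If $R$ is regular, so are $QR$ and $RQ$ for every pair $Q$. Every regular pair embeds
in a pair of the form $SQ$.
\end{lemma}
\begin{proof}
By (\ref{absorb}), the operator $\alpha_Q$ is a unitary morphism from $Q\Lambda$ onto
$$
\bigoplus_{i,j}\ a_ib'_jK\otimes(l_i\otimes r_j)\Lambda ,
$$
where the first factors are multiplicity spaces. Hence $Q\Lambda$ is regular. For
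$Q\ne0$ all multiplicities are non-zero, so $\Lambda$ embeds in $Q\Lambda$. Taking
$Q=S$ proves the second assertion. For products on the right use
$\Lambda\cong\lambda\boxtimes\rho$ and the operator $U^*_{K1}U'_{K2}$ in place of
$\alpha_Q=U_{K1}U'^*_{K2}$, where $1,2$ label the copies of $\h$.
\end{proof}

\begin{lemma}\label{descent}
Let $E,E'$ be $I^2$-graded Hilbert spaces. Suppose that graded operators
$t_R:R\odot E\to R\odot E'$ are given for all regular $R$, are natural in $R$, and
satisfy $t_{QR}=1_Q\odot t_R$ for all pairs $Q$. Then $t_R=1_R\odot t$ for a unique
graded $t:E\to E'$. The same holds with left and right interchanged.
\end{lemma}
\begin{proof}
Extend $t_\Lambda$ by zero to $T:\h\otimes\h\otimes E\to\h\otimes\h\otimes E'$. By
naturality $T$ commutes with $\End(\Lambda)=\widehat M\vt\widehat M'$. Naturality with
respect to $\alpha_Q$, together with $t_{Q\Lambda}=1\odot t_\Lambda$, shows that
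$1_K\otimes T$ commutes with $\alpha_Q$. Take $Q=\rho\boxtimes\rho$ and slice. By (Q1),
$T$ commutes with $M\vt M$.

Now (\ref{commutants}) gives $T=\sum_{i,j} b^\rho_i\otimes a^\lambda_j\otimes T_{ij}$.
Since $(b^\rho,a^\lambda)$ is the right grading of $\Lambda$, this means that
$t_\Lambda=1\odot t$. Naturality extends this to all regular $R$. The mirror statement
is proved in the same way with $\lambda\boxtimes\rho$.
\end{proof}

\section{Towards factorizability}

We return to both cases. For $Z\in\Z$, $Q\in\Pa$ and $m\in\T$ put
$$
\kappa_{Z,Q}=\eps_{Z_+}(Q)\act m:\quad Z(Q\act m)\to Q\act(Zm).
$$
These unitaries are natural, and multiplicative in $Z$ and in $Q$. In particular
they make $Z\otimes-$ a $\Pa$-module endofunctor of $\T$.

\begin{lemma}\label{bimodule}
The functor $Z\mapsto Z\otimes-$ is a tensor equivalence from $\Z$ to the category of
$\Pa$-module endofunctors of $\T$.
\end{lemma}
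\begin{proof}
Let $F$ have the module structure $\gamma_{Q,m}:F(Q\act m)\to Q\act F(m)$, and put
$X=F(\un)$. Identify $F(m)$ with $Xm$ by $\gamma_{m_-,\un}$. Multiplicativity of
$\gamma$ then gives $\gamma_{x_-,m}=1$ and $\gamma_{x_+,m}=e(x)\otimes1_m$, where
$e(x)=\gamma_{x_+,\un}$ is a half-braiding on $X$. Thus $\gamma_Q=\kappa_{X,Q}$ for
$Q=x\boxtimes y$, and hence for subobjects of sums of such objects. In case (B)
these are all the objects of $\Pa$.

In case (A) they include the regular pairs. For any $Q$, both $\Lambda$ and
$\Lambda Q$ are regular, and
$\gamma_{\Lambda Q,m}=(\Lambda\act\gamma_{Q,m})\gamma_{\Lambda,Q\act m}$. So
$\gamma_Q=\kappa_{X,Q}$ by Lemma~\ref{cancel}.

Finally, compatibility with the $x_-$ forces a module transformation to have the
form $f\otimes1$, and compatibility with the $x_+$ says that $f$ lies in $\Z$.
\end{proof}

Let $\E$ be the tensor category of $\Z$-module endofunctors of $\T$. Its objects are
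functors $F$ with natural unitaries $\varphi_{Z,m}:F(Zm)\to ZF(m)$ such that
$\varphi_{YZ,m}=(1\otimes\varphi_{Z,m})\varphi_{Y,Zm}$. By Lemma~\ref{cancel} we have a
faithful tensor functor
$$
\Phi:\Pa\to\E,\qquad \Phi(Q)=(Q\act-,\ \kappa^{-1}).
$$

\begin{lemma}\label{free}
There are unitaries $F\Phi(S)\to\Phi(F(\un)_-S)$ in $\E$, natural in $F\in\E$. For
$F=\Phi(Q)$ this unitary lies in the image of $\Phi$.
\end{lemma}
\begin{proof}
Put $L(m)=S\act m$. By Proposition~\ref{S}(i), the maps
$\sigma_y^{-1}\act m:L(m)y\to yL(m)$ form a half-braiding, so $L$ is a functor
$\T\to\Z$. The first identity in (\ref{N2}) says that
$\kappa_{Z,S}:ZL(m)\to L(Zm)$ is a morphism in $\Z$. Consider
$$
\varphi_{L(m),\un}:\ F(L(m))\to L(m)F(\un)=(F(\un)_-S)\act m .
$$
It is natural in $m$ and $F$. It is a morphism in $\E$, because
$$
(\kappa_{Z,S}^{-1}\otimes1)\varphi_{L(Zm),\un}
=\varphi_{ZL(m),\un}F(\kappa_{Z,S}^{-1})
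=(1\otimes\varphi_{L(m),\un})\varphi_{Z,L(m)}F(\kappa_{Z,S}^{-1}).
$$

Let $F=\Phi(Q)$. In case (B) we may assume $Q=x\boxtimes y$, and the unitary is
$\Phi(1_{y_-}\otimes\sigma_x)$. In case (A) it is the restriction of
$e_{L(m)}(K,U)^{-1}=U_{K\h}$. By (\ref{graded}) and (\ref{absorb}), $U_{K\h}$ restricts
to a unitary morphism from $QS=(UV,WU')$ to $(V,WUU')=(Q\act\un)_-S$, as required.
\end{proof}

\begin{proposition}\label{key}
The functor $\Phi$ is fully faithful. Its essential image contains every $F\in\E$ such
that $F\Phi(Q)\cong\Phi(Q)F$ for all $Q\in\Pa$.
\end{proposition}
\begin{proof}
{\em Step 1: fullness.} Let $t:\Phi(Q)\to\Phi(Q')$ be a morphism in $\E$. By
Lemma~\ref{free}, $t\otimes1_{\Phi(S)}$ is obtained from $\Phi((t_\un)_-\otimes1_S)$ by
composing with unitaries in the image of $\Phi$. Hence, whenever $R$ embeds in some
$SQ''$, there is a unique $t^R:QR\to Q'R$ with $\Phi(t^R)=t\otimes1_{\Phi(R)}$. In case
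(B) we may take for $R$ the unit, and we are done.

In case (A), $t^R$ is defined for all regular $R$ by Lemma~\ref{ideal}. Since $\Phi$
is faithful, $t^R$ is natural in $R$ and $t^{RQ''}=t^R\otimes1$. By
Lemmas~\ref{descent} and~\ref{cancel}, $t^R=f\otimes1_R$ for a morphism $f:Q\to Q'$.
So $s=t-\Phi(f)$ vanishes at all objects $R\act\un$ with $R$ regular. Take the
non-zero central object $Z=L(\Lambda\act\un)$. For every $m$, the object
$Zm=(m_-S\Lambda)\act\un$ is of this kind. As $s$ is a module transformation,
$1_Z\otimes s_m=0$, and therefore $s=0$.

{\em Step 2: the functor $\Theta$.} Let $F$ be as in the statement, and put
$X=F(\un)$. By Step~1 the essential image of $\Phi$ is closed under subobjects. By
Lemma~\ref{free} it therefore contains $F\Phi(R)$ whenever $R$ embeds in some $SQ''$.
This finishes case (B).

In case (A) the essential image contains $\Phi(R)F\cong F\Phi(R)$ for all regular
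$R$. Choose pairs $\Theta(R)$ and unitaries $w_R:\Phi(\Theta(R))\to\Phi(R)F$. By
Step~1, $\Theta$ becomes a functor with coherent identifications
$\Theta(QR)=Q\Theta(R)$, for which
$$
w_{R,m}:\Theta(R)\act m\to R\act F(m)
$$
is natural in $R$ and satisfies $w_{QR,m}=1_Q\odot w_{R,m}$.

{\em Step 3: the underlying space.} Consider left $\Pa$-module functors from regular
pairs to $I^2$-graded Hilbert spaces. Call such a functor {\em free} if it is
isomorphic to $R\mapsto R\odot E$. Lemma~\ref{descent}, applied to projections, shows
that direct summands of free functors are free. The composite
$$
\Theta(R)\odot\HH\odot\un\xrightarrow{\alpha_{\Theta(R)}}\HH\odot\Theta(R)\odot\un
\xrightarrow{w_{R,\un}}\HH\odot R\odot X\xrightarrow{\alpha_R^*}R\odot\HH\odot X
$$
is natural in $R$. It is an isomorphism of module functors, since on replacing $R$
by $QR$ the additional factors $\alpha_Q$ and $\alpha_Q^*$ cancel.

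Every homogeneous component of $\HH\odot\un$ is non-zero. Choosing a unit vector in
each, we embed $\Theta(R)$ in $\Theta(R)\odot\HH\odot\un$ as a module functor. Hence
$\Theta(R)=R\odot K$ for some graded space $K$. By Lemma~\ref{descent} again, the right
grading of $\Theta(R)$ comes from a right grading of $K$.

{\em Step 4: the pair.} For $k=1,2$ the unitaries
$$
(\alpha^k_R)^*\alpha^k_{\Theta(R)}:\quad R\odot K\odot\HH_k\to R\odot\HH_k\odot K
$$
satisfy the hypotheses of Lemma~\ref{descent}, by the same cancellation. So they
equal $1_R\odot\alpha^k_K$ for bigraded unitaries $\alpha^k_K$. By
Lemma~\ref{twothree} these make $K$ a pair $Q_F$, and $\Theta(R)=RQ_F$.

A last application of Lemma~\ref{descent} gives $w_{R,m}=1_R\odot v_m$, with graded
unitaries $v_m:Q_F\act m\to F(m)$. They are morphisms by Lemma~\ref{cancel}. They are
natural in $m$ and respect the $\Z$-module structures, since this holds for
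$w_R=R\act v$ and the functor $R\act-$ is faithful for $R\neq 0$. Thus
$F\cong\Phi(Q_F)$.
\end{proof}

\section{Unitary modular categories of infinite rank}

Each $X\in\Z$ gives two objects of $\Cen(\Z)$: the object $(X,c)$ with the
half-braiding $c_{X,Z}$, and the object $(X,c^{-1})$ with the half-braiding
$c_{Z,X}^{-1}$. We call $X$ {\em transparent} if they coincide.

\begin{theorem}\label{main}
Let $\T$ be the representation category of a connected quantum groupoid over a set
$I$, or let $\T=\Hilb(\C)$ for a rigid $C^*$-tensor category $\C$ with simple unit.
Then $\Z=\Cen(\T)$ is modular in the following sense.
\begin{enumerate}
\item[(i)] It has a unitary twist compatible with conjugation.
\item[(ii)] There is a unitary braided equivalence $\Z^{\rev}\boxtimes\Z\to\Cen(\Z)$
sending $X\boxtimes Y$ to $(X,c^{-1})\otimes(Y,c)$.
\item[(iii)] Every transparent object is a multiple of the unit.
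\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (i) is Proposition~\ref{twist}.

(ii) Let $\F$ be the tensor category of endofunctors $F$ of $\T$ equipped with a
$\Z$-module structure $\varphi$ and a $\Pa$-module structure $\gamma$ such that
$$
\kappa_{Z,Q}\,(1_Z\otimes\gamma_{Q,m})\,\varphi_{Z,Q\act m}
=(Q\act\varphi_{Z,m})\,\gamma_{Q,Zm}\,F(\kappa_{Z,Q}).
$$
This equation can be read in two ways. First, it says that each $\varphi_Z$ is a
morphism of $\Pa$-module functors. By Lemma~\ref{bimodule}, $\F$ is then tensor
equivalent to $\Cen(\Z)$. Second, it says that each
$\gamma_Q:F\Phi(Q)\to\Phi(Q)F$ is a morphism in $\E$. By Proposition~\ref{key},
$(F,\varphi)\cong\Phi(Q_F)$ for some $Q_F$, and $\gamma$ comes from a unique
half-braiding on $Q_F$. So $\Phi$ induces a tensor equivalence $\Cen(\Pa)\to\F$.

To compare the braidings, take $F_1,F_2\in\F$. Write $F_1=X\otimes-$ as a
$\Pa$-module functor, and $F_2=\Phi(Q)$ as a $\Z$-module functor. The braiding
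$F_1F_2\to F_2F_1$ coming from $\Cen(\Pa)$ is $\gamma^{F_1}_Q=\kappa_{X,Q}$. The braiding
$F_2F_1\to F_1F_2$ coming from $\Cen(\Z)$ is $\varphi^{F_2}_X=\kappa_{X,Q}^{-1}$. Hence we
have a braided equivalence $\Cen(\Pa)^{\rev}\to\Cen(\Z)$.

The object $X_+$ gives $F=X\otimes-$ with $\gamma=\kappa$ and $\varphi_Z=e_Z(X)^{-1}$,
which is $(X,c^{-1})$. The object $Y_-$ gives $F=-\otimes Y$ with $\varphi=1$.
Lemma~\ref{bimodule} identifies this functor with $Y\otimes-$ by means of $e_Y$, and
$\varphi_Z$ becomes $e_Y(Z)$. So $Y_-$ goes to $(Y,c)$.

(iii) If $X$ is transparent, then $X_+\cong X_-$ in $\Cen(\Pa)$ by (ii). There is a
functor $\Cen(\Pa)\to\Z$ which keeps only the half-braidings with the objects $y_+$.
In case (A) it forgets the second representation of a pair, and in case (B) it
applies $\Hom(\un,-)$ to the second factor. It sends $X_+$ to a multiple of $X$
containing $X$, and $X_-$ to a multiple of the unit. Since the unit is simple, (iii)
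follows.
\end{proof}

\begin{remark}
Let $H$ be a connected finite dimensional $C^*$-quantum groupoid, and let
$\C=\URep(H)$. The tube algebra is then finite dimensional, so every object of $\Z$
is a sum of objects of $\Cen(\C)\simeq\URep(D(H))$ (see \cite{CWY} for this
equivalence). Let $Z\in\Cen(\C)$, and let $R_Z:\un\to\bar ZZ$ and
$\bar R_Z:\un\to Z\bar Z$ be the standard duality morphisms. On the summand $s=\un$
of $S$, the equation defining $\theta_Z$ reads
$R_Z=(1\otimes\theta_Z)c_{Z,\bar Z}\bar R_Z$. So $\theta$ is the usual unitary ribbon
structure. By (iii) and (\cite{DGNO}, 3.7) the $S$-matrix is invertible, and we
recover the main theorem of \cite{NTV}.
\end{remark}

\section{Appendix}

One may ask whether Theorem~\ref{main} holds for every measured quantum groupoid
whose unit representation is simple, with no condition on the base. The answer is
negative already for classical groupoids.

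\begin{proposition}
Let $\T$ be the representation category of the groupoid of an irrational rotation of
the circle, with base $L^\infty(S^1)$. Then the unit of $\T$ is simple, every object of
$\Cen(\T)$ is transparent, and not every object is a multiple of the unit.
\end{proposition}
\begin{proof}
The objects of $\T$ are $\mathbb Z$-equivariant measurable fields of Hilbert spaces on
$S^1$, with the fibrewise tensor product. The unit is simple by ergodicity. Consider
the constant line bundle on which the generator acts by a scalar of modulus one. It
is not a multiple of the unit unless this scalar is one of the countably many
eigenvalues of the rotation. It remains to show that every half-braiding on an
object $X$ is the flip.

Composing a half-braiding with the flip, we get natural unitaries $\mu_y\in\End(Xy)$
with $\mu_{yy'}=(\mu_{y'})_{13}(\mu_y)_{12}$. Let $Y$ be the field whose fibre at $z$ is
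$\ell^2(O_z)$, where $O_z$ is the orbit of $z$. Multiplication by the function
$z'\mapsto z'$ on $O_z$ is an endomorphism of $Y$ with simple spectrum in each fibre.
By naturality, $\mu_Y(z)=\bigoplus_{z'\in O_z}\mu(z,z')$ for almost all $z$, with
unitaries $\mu(z,z')$ on $X_z$.

Naturality with respect to the morphism $Y\to YY$,
$\delta_{z'}\mapsto\delta_{z'}\otimes\delta_{z'}$, gives $\mu(z,z')^2=\mu(z,z')$. Hence
$\mu_Y=1$. For any $y$, the field $yY$ is isomorphic to the field with fibres
$\bigoplus_{z'\in O_z}y_{z'}$. A measurable trivialization of $y$ shows that this is a
multiple of $Y$. Therefore $\mu_{yY}=1$, and so $\mu_y=1$.
\end{proof}

\begin{thebibliography}{DGNO}

\bibitem[BC]{BC} S.~Baaj, J.~Crespo, {\em \'Equivalence mono\"{\i}dale de groupes
quantiques et $K$-th\'eorie bivariante}, Bull. Soc. Math. France {\bf 145} (2017).

\bibitem[BaV]{BaV} S.~Baaj, S.~Vaes, {\em Double crossed products of locally compact
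quantum groups}, J. Inst. Math. Jussieu {\bf 4} (2005).

\bibitem[BrV]{BrV} A.~Brugui\`eres, A.~Virelizier, {\em On the center of fusion
categories}, Pacific J. Math. {\bf 264} (2013).

\bibitem[CWY]{CWY} S.~Caenepeel, D.~Wang, Y.~Yin, {\em Yetter--Drinfeld modules over weak
Hopf algebras and the center construction}, arXiv:math/0409599.

\bibitem[DR]{DR} J.~De Ro, {\em Equivariant Eilenberg--Watts theorems for locally compact
quantum groups}, arXiv:2510.06206.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em On braided
fusion categories I}, Selecta Math. {\bf 16} (2010).

\bibitem[E]{E} M.~Enock, {\em Measured quantum groupoids in action}, M\'em. Soc. Math.
Fr. {\bf 114} (2008).

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, {\em An analogue of Radford's $S^4$
formula for finite tensor categories}, Int. Math. Res. Not. (2004).

\bibitem[GJ]{GJ} S.~K.~Ghosh, C.~Jones, {\em Annular representation theory for rigid
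$C^*$-tensor categories}, J. Funct. Anal. {\bf 270} (2016).

\bibitem[Ha]{Ha} L.~Hataishi, {\em Monadic reconstruction of unitary Drinfeld centers and
factorization homology}, arXiv:2512.08848.

\bibitem[HP]{HP} A.~Henriques, D.~Penneys, {\em Bicommutant categories from fusion
categories}, Selecta Math. {\bf 23} (2017).

\bibitem[KV]{KV} J.~Kustermans, S.~Vaes, {\em Locally compact quantum groups in the von
Neumann algebraic setting}, Math. Scand. {\bf 92} (2003).

\bibitem[KRVV]{KRVV} D.~Kyed, S.~Raum, S.~Vaes, M.~Valvekens, {\em $L^2$-Betti numbers of
rigid $C^*$-tensor categories and discrete quantum groups}, Anal. PDE {\bf 10} (2017).

\bibitem[L]{L} F.~Lesieur, {\em Measured quantum groupoids}, M\'em. Soc. Math. Fr.
{\bf 109} (2007).

\bibitem[LR]{LR} R.~Longo, K.-H.~Rehren, {\em Nets of subfactors}, Rev. Math. Phys.
{\bf 7} (1995).

\bibitem[M]{M} M.~M\"uger, {\em From subfactors to categories and topology II}, J. Pure
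Appl. Algebra {\bf 180} (2003).

\bibitem[NY]{NY} S.~Neshveyev, M.~Yamashita, {\em Drinfeld center and representation
theory for monoidal categories}, Comm. Math. Phys. {\bf 345} (2016).

\bibitem[NTV]{NTV} D.~Nikshych, V.~Turaev, L.~Vainerman, {\em Invariants of knots and
3-manifolds from quantum groupoids}, Topology Appl. {\bf 127} (2003).

\bibitem[PSV]{PSV} S.~Popa, D.~Shlyakhtenko, S.~Vaes, {\em Cohomology and $L^2$-Betti
numbers for subfactors and quasi-regular inclusions}, Int. Math. Res. Not. (2018).

\bibitem[RS]{RS} N.~Reshetikhin, M.~Semenov-Tian-Shansky, {\em Quantum $R$-matrices and
factorization problems}, J. Geom. Phys. {\bf 5} (1988).

\bibitem[Sc]{Sc} P.~Schauenburg, {\em The monoidal center construction and bimodules},
J. Pure Appl. Algebra {\bf 158} (2001).

\bibitem[Sh]{Sh} K.~Shimizu, {\em Non-degeneracy conditions for braided finite tensor
categories}, Adv. Math. {\bf 355} (2019).

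\end{thebibliography}

\end{document}
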